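# The Howson property for Anosov subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the intersection of two Anosov subgroups of a discrete subgroup of a semisimple Lie group must be finitely generated. This happens exactly for Borel Anosov subgroups of Lie groups whose Weyl group contains $-1$. In that case the intersection is again Anosov, and a limit set intersection theorem holds. The same conclusions hold when one of the two subgroups is Hitchin or maximal. In contrast, for $d\ge 4$ the group $\mathrm{SL}(d,\mathbb Z)$ contains two Borel Anosov subgroups whose intersection is Zariski dense and not finitely generated.

## 1. Introduction

### 1.1. Overview

Let $G$ be a connected linear semisimple real Lie group without compact factors. Write $\Delta$ for its set of simple restricted roots, $w_0$ for the longest element of its Weyl group, and $\mu$ for the Cartan projection. Fix a nonempty subset $\Theta\subset\Delta$ invariant under the opposition involution $\iota=-w_0$. A finitely generated subgroup $H<G$ is *$\Theta$-Anosov* if there are $c,C>0$ such that
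$$\alpha(\mu(h))\ge c\,|h|-C\qquad\text{for all }h\in H,\ \alpha\in\Theta,\tag{1.1}$$
where $|h|$ is word length. Finite groups are allowed. When $\Theta=\Delta$ we say that $H$ is *Borel Anosov*. A $\Theta$-Anosov subgroup is word hyperbolic, and it has a limit set $\Lambda(H)$ in the flag manifold $\mathcal F=G/P_\Theta$.

These subgroups were introduced by Labourie [La] and Guichard–Wienhard [GW], and they are the standard higher rank generalization of convex cocompact groups. A basic property of convex cocompact subgroups of a Kleinian group is that they are closed under intersection. This raises the following problem.

> *For which pairs $(G,\Theta)$ is the intersection of two $\Theta$-Anosov subgroups of a discrete subgroup of $G$ always Anosov, or at least finitely generated?*

We solve this problem for every $G$ and every $\Theta$. The answer depends only on $\Theta$ and the restricted root system.

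### 1.2. Main results

Let $\mathcal T\subset\mathcal F^3$ be the space of triples of pairwise transverse flags.

**Theorem 1.1.** *The following are equivalent.*

1. *$\Theta=\Delta$ and $w_0=-1$.*
2. *$G$ acts properly on $\mathcal T$.*
3. *The intersection of any two $\Theta$-Anosov subgroups of a discrete subgroup of $G$ is $\Theta$-Anosov.*
4. *The intersection of any two $\Theta$-Anosov subgroups of a discrete subgroup of $G$ is finitely generated.*
5. *No discrete subgroup of $G$ is a direct product $F\times\mathbb Z$ with $F$ a $\Theta$-Anosov free group of rank two.*

The condition $w_0=-1$ says that the restricted root system has no component of type $A_n$ with $n\geq2$, $D_n$ with $n$ odd, or $E_6$. So Borel Anosov subgroups are closed under intersection in $\mathrm{Sp}(2n,\mathbb Z)$, in Hilbert modular groups, and in every discrete subgroup of $\mathrm{SU}(p,q)$ or of split $G_2$.

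The positive part of Theorem 1.1 comes from a criterion that involves only one of the two subgroups. Call $\tau\in\mathcal T$ *rigid* if, whenever $\tau_n\to\tau$ and $g_n\tau_n$ converges in $\mathcal T$, the sequence $g_n\in G$ is bounded.

**Theorem 1.2.** *Let $H_1,H_2$ be $\Theta$-Anosov subgroups of a discrete subgroup $\Gamma<G$. Suppose that every triple of distinct points of $\Lambda(H_1)$ is rigid. Put $J=H_1\cap H_2$ and $Z=\Lambda(H_1)\cap\Lambda(H_2)$. Then:*

1. *$J$ is quasiconvex in $H_1$ and in $H_2$, and is $\Theta$-Anosov;*
2. *$Z$ is the union of $\Lambda(J)$ and finitely many $J$-orbits of isolated points of $Z$;*
3. *there are only finitely many double cosets $H_1\gamma H_2\subset\Gamma$ for which $\Lambda(H_1)\cap\gamma\Lambda(H_2)$ has at least three points. In particular, only finitely many have $H_1\cap\gamma H_2\gamma^{-1}$ non-elementary.*

This also applies to the best known Anosov subgroups outside the range of Theorem 1.1.

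**Corollary 1.3.** *Let $H_1,H_2$ be subgroups of a discrete subgroup of $G$. The conclusions of Theorem 1.2 hold in each of the following cases.*

1. *$G=\mathrm{SL}(d,\mathbb R)$, $H_1$ is the image of a Hitchin representation of a closed surface group, and $H_2$ is Borel Anosov.*
2. *$G=\mathrm{Sp}(2n,\mathbb R)$, $\mathcal F$ is the space of Lagrangians, $H_1$ is the image of a maximal representation of a closed surface group, and $H_2$ is $\Theta$-Anosov.*

The counterexamples used for Theorem 1.1 lie in a proper Levi subgroup. Inside a Zariski dense group they can be enlarged to Zariski dense counterexamples.

**Theorem 1.4.** *Suppose that a Zariski dense discrete subgroup $\Gamma<G$ contains a direct product $F\times\mathbb Z$, with $F$ a $\Theta$-Anosov free group of rank two. Then $\Gamma$ contains free $\Theta$-Anosov subgroups $H_1,H_2$ such that $H_1\cap H_2$ is Zariski dense and not finitely generated.*

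**Corollary 1.5.** *Such a pair exists, with $\Theta=\Delta$, in $\mathrm{SL}(d,\mathbb Z)$ for every $d\ge4$ and in some lattice of $\mathrm{SL}(3,\mathbb R)$. Such a pair also exists in $\mathrm{Sp}(2n,\mathbb Z)$ for $n\ge2$, with $\mathcal F$ the projective space.*

### 1.3. Motivation from Kleinian groups and lattices

Howson [Ho] proved that two finitely generated subgroups of a free group have finitely generated intersection. Greenberg [Gr] extended this to Fuchsian groups. Susskind and Swarup [SS] proved the corresponding theorem for geometrically finite subgroups of a Kleinian group and described the intersection of their limit sets. Short [Sh] treated quasiconvex subgroups of hyperbolic groups. See [An, Ya] for later limit set intersection theorems. Condition (1) of Theorem 1.1 always holds in rank one, so we recover the convex cocompact case of [SS].

What was known in higher rank is largely negative. Moldavanskii [Mo] showed that $F_2\times\mathbb Z$ does not have the Howson property. It is known to specialists that this gives counterexamples in lattices containing that group, and we claim no novelty for this mechanism. Ye and Zhang [YZ] recently showed that $\mathrm{SL}(3,\mathbb Z)$ does not have the Howson property either. We know of no earlier theorem giving finite generation for all pairs of Anosov subgroups of a given type in a simple group of higher rank. Theorem 1.1 shows that the presence of $F\times\mathbb Z$ in $G$ is the only obstruction.

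Our classification concerns all discrete subgroups of $G$ at once, and an individual lattice may behave better. In particular, we do not settle the following question, which we believe is due to Kapovich (see the problem list [KDK]).

**Question 1.6.** Do any two Anosov subgroups of $\mathrm{SL}(3,\mathbb Z)$ have finitely generated intersection?

By Corollary 1.3 the answer is yes when one of them is Hitchin, as are the thin subgroups of [LRT]. By Corollary 1.5 the answer is no in $\mathrm{SL}(d,\mathbb Z)$ for every $d\geq4$.

### 1.4. Motivation from the geometry of flags

The rank one proofs use the fact that geodesics of $H_1$ and $H_2$ with the same endpoints stay close. Their relative positions then lie in a finite set, and the pigeonhole principle produces elements of $H_1\cap H_2$.

In higher rank the two geodesics can drift apart inside a flat. For example, let $G=\mathrm{SL}(2,\mathbb R)^2$ and $t=\mathrm{diag}(2,1/2)$. The Borel Anosov subgroups $\langle(t,t^2)\rangle$ and $\langle(t^2,t)\rangle$ of $\langle t\rangle\times\langle t\rangle$ have the same two limit points but trivial intersection. So the isolated points in Theorem 1.2(2) do occur.

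We therefore compare the two subgroups only where their common geodesics branch, that is, at centers of common ideal triangles. Rigidity bounds the relative position at these places, and this turns out to be enough. Attention to branching has precedents in the study of fixed subgroups [GT, Fi]. The properness statement that we use when $w_0=-1$ is essentially due to Bucher and Savini [BS1, BS2], who construct barycenters of triples of chambers. We include a proof because we also need a variant for $w_0\neq-1$.

### 1.5. Organization of paper

Section 2 collects background. Section 3 identifies rigid triples, and Section 4 proves Theorem 1.2 and Corollary 1.3. Section 5 constructs and uses the subgroups $F\times\mathbb Z$. We prove Theorem 1.1 in Section 6, and Theorem 1.4 and Corollary 1.5 in Section 7.

## 2. Background

### 2.1. Hyperbolic groups

For a space $X$, write $X^{(3)}$ for the space of ordered triples of distinct points. Let $H$ be a word hyperbolic group with a fixed Cayley graph. For $J<H$, let $\partial_HJ$ be the set of accumulation points of $J$ in $\partial H$. A point $z\in\partial H$ is *conical* for $J$ if some sequence in $J$ converges to $z$ within bounded distance of a geodesic ray. We use the following standard facts [Bo, Sw].

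* **(H1)** $H$ acts cocompactly on $(\partial H)^{(3)}$.
* **(H2)** Each triple has a *center*, a vertex uniformly close to all three geodesics joining its points. The centers of the triples in a compact subset of $(\partial H)^{(3)}$ form a bounded set.
* **(H3)** If $\partial_HJ$ has at most two points, then $J$ is finite or virtually cyclic, and so is quasiconvex. Otherwise $\partial_HJ$ is perfect.
* **(H4)** $J$ is quasiconvex if and only if every point of $\partial_HJ$ is conical for $J$. In that case $J$ acts cocompactly on $\partial H\setminus\partial_HJ$.

### 2.2. Roots and flags

We refer to [Kn] for structure theory. Fix a maximal compact subgroup $K$ and a Cartan subspace $\mathfrak a$, with Weyl group $W$ and restricted root spaces $\mathfrak g_\alpha$. Put $A=\exp\mathfrak a$ and $M=Z_K(\mathfrak a)$. Every $g\in G$ can be written $g=k\,e^{\mu(g)}k'$ with $k,k'\in K$ and $\mu(g)$ dominant. For the Killing norm on $\mathfrak a$ we have
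$$\|\mu(gh)-\mu(g)\|\le\|\mu(h)\|\qquad\text{and}\qquad\|\mu(h^k)\|\le|k|\,\|\mu(h)\|.\tag{2.1}$$

Let $P=P_\Theta$ be the standard parabolic subgroup whose Levi factor has simple roots $\Delta\setminus\Theta$. Thus $P_\Delta$ is minimal. Choose a representative $\dot w_0$ of $w_0$, and set
$$x_+=P,\qquad x_-=\dot w_0P$$
in $\mathcal F=G/P$. Since $\iota(\Theta)=\Theta$, the stabilizer of $x_-$ is the opposite parabolic subgroup $P^-$. Let $N$ and $N^-$ be the unipotent radicals of $P$ and $P^-$, and let $L=P\cap P^-$.

Two flags are *transverse* if they form a pair in the open orbit $G\cdot(x_+,x_-)\cong G/L$. Equivalently, the Lie algebras of their stabilizers span $\mathfrak g$. So for fixed flags $x,y$, the condition that $gx$ is transverse to $y$ is Zariski open in $g$.

The map $u\mapsto ux_-$ is a homeomorphism from $N$ onto the set of flags transverse to $x_+$. The flag $gx_+$ is transverse to $x_-$ exactly when $g\in N^-LN$, and the three factors of such a $g$ are unique and depend continuously on $g$.

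We will also use that a connected Lie subgroup of $G$ is irreducible in the Zariski topology, because polynomials are real analytic on it.

### 2.3. Anosov subgroups

That (1.1) agrees with the original definition is proved in [KLP, BPS]. If $g=ke^{\mu(g)}k'$ and $\alpha(\mu(g))>0$ for all $\alpha\in\Theta$, then the flag $U(g)=kx_+$ is well defined. For any subgroup $J$ of a $\Theta$-Anosov group, let $\Lambda(J)$ be the set of limits of sequences $U(g_n)$, with $g_n\in J$ distinct. This set depends only on $J$.

**Theorem 2.1** ([KLP, BPS, GGKW]). *A $\Theta$-Anosov subgroup $H$ is discrete and word hyperbolic. There is an equivariant homeomorphism $\xi:\partial H\to\Lambda(H)$ such that $U(h_n)\to\xi(z)$ whenever $h_n\to z\in\partial H$. Distinct points of $\Lambda(H)$ are transverse.*

It follows that $\Lambda(J)=\xi(\partial_HJ)$ for every $J<H$, and that $\Lambda(H)^{(3)}\subset\mathcal T$. Quasiconvex subgroups are finitely generated and undistorted, so a quasiconvex subgroup of a $\Theta$-Anosov group is $\Theta$-Anosov by (1.1).

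We need the combination theorem of Dey, Kapovich and Leeb only for cyclic groups.

**Theorem 2.2** ([DKL]). *Suppose that $g_1,\dots,g_k$ each generate an infinite cyclic $\Theta$-Anosov group, and that their $2k$ limit flags are pairwise transverse. Then for some $m\geq1$ the elements $g_1^m,\dots,g_k^m$ freely generate a $\Theta$-Anosov group.*

The conclusion persists for every multiple of $m$, since finitely generated subgroups of free groups are quasiconvex.

## 3. Rigid triples

Rigidity is preserved by $G$ and by permuting the entries of a triple. The action of $G$ on $\mathcal T$ is proper exactly when every triple is rigid.

Suppose for now that $\Theta=\Delta$, so that $L=MA$. Let
$$\Omega=\{u\in N: u\dot w_0\in N^-LN\}.$$
Every triple in $\mathcal T$ is a translate of $(x_+,x_-,ux_-)$ for some $u\in\Omega$. Define a continuous map $\beta:\Omega\to\mathfrak a$ by
$$u\dot w_0\in N^-Me^{\beta(u)}N.$$

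**Lemma 3.1.** *If $u\in\Omega$ and $l\in Me^Y$ with $Y\in\mathfrak a$, then $lul^{-1}\in\Omega$ and*
$$\beta(lul^{-1})=\beta(u)+Y-w_0Y.$$

*Proof.* Put $l'=\dot w_0^{-1}l^{-1}\dot w_0$, which lies in $Me^{-w_0Y}$. Then $(lul^{-1})\dot w_0=l\,(u\dot w_0)\,l'$. The elements $l$ and $l'$ normalize both $N$ and $N^-$, so the middle factor of $u\dot w_0$ is multiplied by $l$ on the left and by $l'$ on the right. ∎

**Proposition 3.2.** *Let $\Theta=\Delta$ and $u\in\Omega$. The triple $\tau=(x_+,x_-,ux_-)$ is rigid if either of the following holds:*

1. *$w_0=-1$;*
2. *$\log u$ has a nonzero component in $\mathfrak g_\alpha$ for every $\alpha\in\Delta$.*

*Proof.* Suppose that $\tau_n\to\tau$ and that $g_n\tau_n$ converges in $\mathcal T$. The map $G\to G/L$ has local sections. So there are a sequence $k_n\to1$ and a convergent sequence $k_n'$ in $G$ such that both $k_n\tau_n$ and $k_n'g_n\tau_n$ begin with $(x_+,x_-)$. Then
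$$l_n=k_n'g_nk_n^{-1}\in L,$$
say $l_n\in Me^{Y_n}$. Since $M$ is compact, it suffices to bound $Y_n$.

Write the last entry of $k_n\tau_n$ as $u_nx_-$. The last entry of $k_n'g_n\tau_n$ is then $(l_nu_nl_n^{-1})x_-$. Hence $u_n\to u$, and $l_nu_nl_n^{-1}$ converges in $\Omega$. By Lemma 3.1 and the continuity of $\beta$,
$$Y_n-w_0Y_n\ \text{ is bounded.}\tag{3.1}$$
In case (1) this says that $2Y_n$ is bounded, and we are done.

In case (2), fix a $K$-invariant norm on $\mathfrak g$ and let $\alpha\in\Delta$. Conjugation by $l_n$ multiplies the norm of the $\mathfrak g_\alpha$-component of $\log u_n$ by $e^{\alpha(Y_n)}$. These components converge to a nonzero vector, while $\log(l_nu_nl_n^{-1})$ is bounded. So $\alpha(Y_n)$ is bounded above for every $\alpha\in\Delta$.

Applying $\alpha$ to (3.1) shows that $\alpha(Y_n)+(\iota\alpha)(Y_n)$ is bounded. Both summands are bounded above, so both are bounded. Since $\Delta$ spans $\mathfrak a^*$, the sequence $Y_n$ is bounded. ∎

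In $\mathrm{SL}(d,\mathbb R)$, condition (2) says that every entry $u_{i,i+1}$ is nonzero. For $d=3$ it says that the three points of the triple are not collinear and its three lines are not concurrent.

**Lemma 3.3.** *If $H_1$ is as in either case of Corollary 1.3, then $H_1$ is $\Theta$-Anosov and every triple in $\Lambda(H_1)^{(3)}$ is rigid.*

*Proof.* A Hitchin group is Borel Anosov [La], and its limit curve is positive [FG]. So after reordering and a change of basis, each limit triple has the form $(x_+,x_-,ux_-)$ with $u$ a totally positive unipotent upper triangular matrix. In particular $u_{i,i+1}>0$ for all $i$. Reordering and change of basis preserve rigidity, so Proposition 3.2(2) applies.

A maximal group is Anosov for the space of Lagrangians, and its limit triples have Maslov index $\pm n$ [BILW]. The Maslov index is locally constant on $\mathcal T$. The triples of index $n$ form a single orbit, which is therefore open and closed in $\mathcal T$, and its stabilizer is the compact group $\mathrm O(n)$. Since $G$ acts properly on $G/\mathrm O(n)$, these triples are rigid. The same argument applies to index $-n$. ∎

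## 4. Intersections of Anosov subgroups

Throughout this section we assume the hypotheses of Theorem 1.2 and keep its notation. By (H1) and Theorem 2.1, there are compact sets $C_i\subset\Lambda(H_i)^{(3)}$ with
$$H_iC_i=\Lambda(H_i)^{(3)},\qquad i=1,2.$$
The following set records the possible relative positions of the two subgroups at a common triple:
$$D=\{\gamma\in\Gamma: C_1\cap\gamma C_2\neq\emptyset\}.$$

**Lemma 4.1** (Finitely many relative positions). *The set $D$ is finite.*

*Proof.* Otherwise, choose distinct $\gamma_n\in D$ and triples $\tau_n\in C_1\cap\gamma_nC_2$. After passing to a subsequence, $\tau_n$ converges to some $\tau\in C_1$ and $\gamma_n^{-1}\tau_n$ converges in $C_2\subset\mathcal T$. Since $\tau$ is rigid, the sequence $\gamma_n^{-1}$ is bounded. This contradicts the discreteness of $\Gamma$. ∎

**Lemma 4.2** (Cocompactness). *The group $J$ acts cocompactly on $Z^{(3)}$.*

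*Proof.* Let $D_0=D\cap H_1H_2$. For each $d\in D_0$, fix an expression $d=p_d^{-1}q_d$ with $p_d\in H_1$ and $q_d\in H_2$. By Lemma 4.1,
$$C=\bigcup_{d\in D_0}\big(p_dC_1\cap q_dC_2\big)$$
is a compact subset of $Z^{(3)}$.

Given $\tau\in Z^{(3)}$, choose $h_i\in H_i$ with $h_i^{-1}\tau\in C_i$. Then $h_1^{-1}\tau$ lies in $C_1\cap h_1^{-1}h_2C_2$, so $d=h_1^{-1}h_2$ belongs to $D_0$. From $h_1^{-1}h_2=p_d^{-1}q_d$ we get
$$j:=h_1p_d^{-1}=h_2q_d^{-1}\in H_1\cap H_2.$$
Finally, $j^{-1}\tau=p_dh_1^{-1}\tau=q_dh_2^{-1}\tau$ lies in $C$. ∎

The next lemma passes from control at triples to control along whole geodesics.

**Lemma 4.3.** *Let $H$ be word hyperbolic and let $J<H$. Let $X\subset\partial H$ be a closed $J$-invariant set containing $\partial_HJ$. If $J$ acts cocompactly on $X^{(3)}$, then $J$ is quasiconvex, and $X\setminus\partial_HJ$ consists of finitely many $J$-orbits of isolated points of $X$.*

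*Proof.* By (H2) and cocompactness, there is an $R$ such that every center of a triple in $X^{(3)}$ lies within distance $R$ of $J$.

Let $z$ be a point of $X$ that is not isolated in $X$. Choose $y\in X\setminus\{z\}$ and points $z_n\in X\setminus\{y,z\}$ converging to $z$. The centers of the triples $(y,z,z_n)$ stay uniformly close to a geodesic from $y$ to $z$, and they converge to $z$. Each is within distance $R$ of $J$. Hence $z$ lies in $\partial_HJ$ and is conical for $J$.

If $\partial_HJ$ has at most two points, then $J$ is quasiconvex by (H3). Otherwise $\partial_HJ$ is perfect, so none of its points is isolated in $X$. They are then all conical, and $J$ is quasiconvex by (H4).

We have also shown that every point of $X\setminus\partial_HJ$ is isolated in $X$. Thus $X\setminus\partial_HJ$ is a closed discrete subset of $\partial H\setminus\partial_HJ$, and it meets every compact subset of that space in a finite set. By (H4), it consists of finitely many $J$-orbits. ∎

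*Proof of Theorem 1.2.* The set $Z$ is closed and $J$-invariant, and it contains $\Lambda(J)$. For each $i$, use Theorem 2.1 to regard $Z$ as a subset of $\partial H_i$ containing $\partial_{H_i}J$. Lemmas 4.2 and 4.3 then give statements (1) and (2).

For (3), let $\tau$ be a triple of distinct points of $\Lambda(H_1)\cap\gamma\Lambda(H_2)$. Choose $h_i\in H_i$ with $h_1^{-1}\tau\in C_1$ and $h_2^{-1}\gamma^{-1}\tau\in C_2$. Then $h_1^{-1}\gamma h_2\in D$, so $\gamma\in H_1DH_2$, and $D$ is finite. If $H_1\cap\gamma H_2\gamma^{-1}$ is non-elementary, its limit set is an infinite subset of $\Lambda(H_1)\cap\gamma\Lambda(H_2)$, which gives the last assertion. ∎

Corollary 1.3 follows from Theorem 1.2 and Lemma 3.3.

## 5. Products with an infinite cyclic group

We first check that Moldavanskii's example can be realized by Anosov subgroups.

**Lemma 5.1** (Twisting). *Let $F\times\langle z\rangle<G$ be a direct product, where $F$ is a $\Theta$-Anosov free group of rank two and $z$ has infinite order. Then there are $a,b\in F$ such that $\langle a,b\rangle$ and $\langle az,b\rangle$ are both $\Theta$-Anosov and free of rank two. Their intersection is the kernel of the homomorphism*
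$$\varphi:\langle a,b\rangle\to\mathbb Z,\qquad\varphi(a)=1,\quad\varphi(b)=0,$$
*and it is not finitely generated.*

*Proof.* Let $a_0,b_0$ be a basis of $F$, and let $c,C$ be the constants in (1.1) for this basis. Put $a=a_0^m$ and $b=b_0^m$. The map $f\mapsto fz^{\varphi(f)}$ is an isomorphism from $\langle a,b\rangle$ onto $\langle az,b\rangle$.

If $f$ has length $\ell$ in the basis $a,b$, then it has length $m\ell$ in $F$, and $|\varphi(f)|\le\ell$. So by (2.1), for every $\alpha\in\Theta$,
$$\alpha\big(\mu(fz^{\varphi(f)})\big)\ge\big(cm-\|\alpha\|\,\|\mu(z)\|\big)\,\ell-C.$$
For large $m$ this is (1.1) for $\langle az,b\rangle$. The group $\langle a,b\rangle$ is $\Theta$-Anosov because it is quasiconvex in $F$.

Since the product is direct, the intersection of the two groups is $\ker\varphi$. This is a nontrivial normal subgroup of infinite index in a free group, so it is not finitely generated. ∎

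To find such products, we need Anosov free groups inside centralizers.

**Lemma 5.2.** *Let $R<G$ be a connected Lie subgroup. Suppose that $a\in R$ generates an infinite $\Theta$-Anosov group with limit set $\{a^+,a^-\}$, and that some $s\in R$ exchanges $a^+$ and $a^-$. Then for all $r$ in a nonempty Zariski open subset of $R$, suitable powers of $a$ and $rar^{-1}$ freely generate a $\Theta$-Anosov group.*

*Proof.* For $x,y\in\{a^+,a^-\}$, the set of $r\in R$ with $rx$ transverse to $y$ is Zariski open in $R$. It contains $1$ if $x\ne y$, and it contains $s$ if $x=y$. Since $R$ is irreducible, these four sets have nonempty intersection. For $r$ in the intersection, apply Theorem 2.2. ∎

**Proposition 5.3.** *If $\Theta\ne\Delta$ or $w_0\ne-1$, then $G$ has a discrete subgroup $F\times\mathbb Z$, with $F$ a $\Theta$-Anosov free group of rank two.*

*Proof.* Define $Y\in\mathfrak a$ by $\alpha(Y)=1$ for $\alpha\in\Theta$ and $\alpha(Y)=0$ for $\alpha\in\Delta\setminus\Theta$. Since $\iota(\Theta)=\Theta$, we have $w_0Y=-Y$. The element $a=e^Y$ satisfies $\mu(a^n)=|n|Y$. So it generates a $\Theta$-Anosov group, with limit set $\{x_+,x_-\}$.

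We claim that there are an involution $w\in W$ and a nonzero $X\in\mathfrak a$ with
$$wx_+=x_-,\qquad wY=-Y,\qquad wX=X.$$
If $w_0\ne-1$, take $w=w_0$. An involution other than $-1$ has a nonzero fixed vector $X$.

If $w_0=-1$, choose $\alpha\in\Delta\setminus\Theta$ and take $w=w_0s_\alpha=-s_\alpha$. The reflection $s_\alpha$ fixes $x_+$ and $Y$, which gives the first two conditions. For $X$ take the coroot of $\alpha$. This proves the claim.

Let $R$ be the identity component of the centralizer of $X$ in $G$. It contains $A$. The stabilizer of $X$ in $W$ is generated by the reflections in the roots vanishing on $X$ [Hu, Theorem 1.12], and these reflections have representatives in $R$. So $w$ has a representative $s\in R$. Since $w$ is an involution, $s$ exchanges $x_+$ and $x_-$. By Lemma 5.2, there is an $r\in R$ such that powers of $a$ and $rar^{-1}$ freely generate a $\Theta$-Anosov group $F<R$.

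The element $z=e^X$ commutes with $F$. It remains to show that $\langle F,z\rangle$ is a discrete direct product. Let $\mathfrak u$ be the sum of the root spaces $\mathfrak g_\alpha$ with $\alpha(X)>0$. This space is nonzero and is preserved by $R$. Define a continuous homomorphism
$$\chi:R\to\mathbb R,\qquad\chi(g)=\log\big|\det\big(\mathrm{Ad}(g)|_{\mathfrak u}\big)\big|.$$
Then $\chi(z)>0$. On the other hand, $sas^{-1}=a^{-1}$ forces $\chi(a)=0$. So $\chi$ vanishes on $F$, and
$$\chi(fz^k)=k\,\chi(z)\qquad\text{for } f\in F,\ k\in\mathbb Z.$$
Hence $z$ has infinite order and $F\cap\langle z\rangle=1$. Moreover, every element of $\langle F,z\rangle$ sufficiently close to $1$ lies in $F$. Since $F$ is discrete, so is $F\times\langle z\rangle$. ∎

## 6. Proof of Theorem 1.1

*Proof.* If (1) holds, then every triple in $\mathcal T$ is rigid by Proposition 3.2(1), which is (2). If (2) holds, then the hypothesis of Theorem 1.2 is automatic, and we obtain (3). Anosov subgroups are finitely generated, so (3) implies (4).

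Lemma 5.1 shows that (4) fails whenever (5) fails. Proposition 5.3 shows that (5) fails whenever (1) fails. ∎

## 7. Zariski dense intersections

*Proof of Theorem 1.4.* Let $z$ generate the factor $\mathbb Z$, and let $a,b,\varphi$ be as in Lemma 5.1. Let $S$ be the finite set of limit flags of $\langle a\rangle$, $\langle az\rangle$ and $\langle b\rangle$.

Since $\Gamma$ is Zariski dense, it contains an element $g$ whose Jordan projection lies in the open Weyl chamber [BL]. The group $\langle g\rangle$ is $\Theta$-Anosov. Let $\mathfrak c$ be the Lie algebra of its Zariski closure, which does not change when $g$ is replaced by a positive power. The powers of $g$ are unbounded in each simple factor of $G$, so $\mathfrak c$ projects nontrivially to each simple ideal of $\mathfrak g$. Hence $\mathrm{Ad}(G)\mathfrak c$ spans $\mathfrak g$.

We choose $\gamma_1,\gamma_2,\dots\in\Gamma$ in turn, and put $g_i=\gamma_ig\gamma_i^{-1}$. At step $i$ we require that:

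* both limit flags of $\langle g_i\rangle$ are transverse to every flag in $S$ and to the limit flags of $\langle g_1\rangle,\dots,\langle g_{i-1}\rangle$;
* $\mathrm{Ad}(\gamma_i)\mathfrak c$ is not contained in $\sum_{j<i}\mathrm{Ad}(\gamma_j)\mathfrak c$.

As long as this sum is a proper subspace of $\mathfrak g$, these are finitely many nonempty Zariski open conditions on $\gamma_i$, so they can be met in $\Gamma$. After some number $k$ of steps the sum is all of $\mathfrak g$. Then $\langle g_1^m,\dots,g_k^m\rangle$ is Zariski dense for every $m\ge1$.

The limit flags of $\langle a\rangle$ and $\langle b\rangle$ are pairwise transverse by Theorem 2.1, applied to $\langle a,b\rangle$. The same holds for $\langle az\rangle$ and $\langle b\rangle$. Applying Theorem 2.2 twice and taking a common multiple, we find $m$ such that
$$H_1=\langle a^m,b^m,g_1^m,\dots,g_k^m\rangle\qquad\text{and}\qquad H_2=\langle(az)^m,b^m,g_1^m,\dots,g_k^m\rangle$$
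are $\Theta$-Anosov and free on the displayed generators. Their intersection $J$ contains every $g_i^m$, so it is Zariski dense.

Put $F_1=\langle a^m,b^m\rangle$ and $F_2=\langle(az)^m,b^m\rangle$. Then
$$B=F_1\cap F_2=F_1\cap\ker\varphi$$
is a nontrivial normal subgroup of infinite index in $F_1$, so it is not finitely generated.

Every element of $J\cap F_1$ lies in $H_2$ and normalizes the nontrivial subgroup $B<F_2$. The free factor $F_2$ is malnormal in $H_2$, so every such element lies in $F_2$. Therefore $J\cap F_1=B$. If $J$ were finitely generated, Howson's theorem in the free group $H_1$ would make $B$ finitely generated. This is a contradiction. ∎

*Proof of Corollary 1.5.* Each group in the statement is a lattice, so it is Zariski dense. By Theorem 1.4 it suffices to find a suitable product $F\times\langle z\rangle$ in each. Put $\mathcal O=\mathbb Z[\sqrt2]$, write $x\mapsto\bar x$ for Galois conjugation, and let $\varepsilon=3+2\sqrt2$, so that $\varepsilon\bar\varepsilon=1$.

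*The groups $\mathrm{SL}(d,\mathbb Z)$, $d\geq4$.* Identify $\mathbb Z^d$ with $\mathcal O^2\oplus\mathbb Z^{d-4}$. Then $\Gamma_0=\mathrm{SL}(2,\mathcal O)\times\mathrm{SL}(d-4,\mathbb Z)$ is a subgroup of $\mathrm{SL}(d,\mathbb Z)$. It is Zariski dense in the block diagonal group
$$R=\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(d-4,\mathbb R),$$
whose last factor is trivial when $d\le5$.

Choose $a_1\in\mathrm{SL}(2,\mathcal O)$ of trace $4+\sqrt2$. Its eigenvalues on the first two blocks are $\lambda^{\pm1}$ and $\nu^{\pm1}$, with $\lambda>\nu>1$. Choose $a_2\in\mathrm{SL}(d-4,\mathbb Z)$ with real eigenvalues of distinct moduli, which is possible by [BL]. After replacing $a_1$ by a power, these moduli lie strictly between $\nu^{-1}$ and $\nu$.

The element $a=(a_1,a_2)$ has eigenvalues of distinct moduli, so it generates a Borel Anosov group. Order its eigenlines by modulus. Reversing this order preserves each of the three blocks, so some element of $R$ exchanges the two limit flags of $a$. Lemma 5.2, with $r\in\Gamma_0$, gives a Borel Anosov free group $F<\Gamma_0$ of rank two.

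Let $z\in\mathrm{SL}(d,\mathbb Z)$ act by multiplication by $\varepsilon$ on $\mathcal O^2$ and trivially on $\mathbb Z^{d-4}$. It commutes with $R$. No nontrivial power of $z$ lies in $R$, since $z^k$ has determinant $\varepsilon^{2k}$ on the first block. So $\langle F,z\rangle=F\times\langle z\rangle$.

*A lattice in $\mathrm{SL}(3,\mathbb R)$.* The group
$$\Gamma=\{g\in\mathrm{SL}(3,\mathcal O):\bar g^{\,\mathsf T}g=I\}$$
is the group of integer points of a rational form of $\mathrm{SL}(3,\mathbb R)$, so it is a lattice. For the same reason it meets the upper left block $\mathrm{SL}(2,\mathbb R)$ in a lattice. Choose a Schottky group $F$ of rank two in this intersection. Its elements have singular values $(\sigma,1,\sigma^{-1})$, with $\log\sigma$ bounded below linearly in word length. So $F$ is Borel Anosov. Take $z=\mathrm{diag}(\varepsilon,\varepsilon,\varepsilon^{-2})\in\Gamma$.

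*The groups $\mathrm{Sp}(2n,\mathbb Z)$, $n\geq2$.* These contain a block diagonal copy of $\mathrm{SL}(2,\mathbb Z)\times\mathrm{SL}(2,\mathbb Z)$. Take a Schottky group $F$ of rank two in the first factor and an element $z$ of infinite order in the second. The elements of $F$ have singular values $(\sigma,1,\dots,1,\sigma^{-1})$, so $F$ satisfies (1.1) for the first simple root. The corresponding flag manifold is the projective space. ∎
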